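\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}

\let\eps\varepsilon
\def\NN{\mathbb{N}}
\def\RG{\mathbb{G}}
\def\Pr{\mathbf{P}}
\def\Exp{\mathbf{E}}
\def\Bin{\mathsf{Bin}}
\def\cE{\mathcal{E}}
\def\dd{\,\mathsf{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\title{Connectivity of inhomogeneous random graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C80}
\keywords{random graph, graphon, connectivity, minimum degree}

\begin{document}
\begin{abstract}
Hladk\'y and Viswanathan characterized the graphons $W$ for which $\RG(n,W)$ is asymptotically almost surely connected, and showed that it is then $K$-connected for every fixed $K$. We give a self-contained proof of about one page. Each vertex of small graphon degree has $K$ neighbours of larger graphon degree, and any two of the remaining vertices are joined by $K$ internally disjoint paths. Both claims follow from first-moment computations.

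We also give short proofs of all four parts of their theorem on the minimum degree.
\end{abstract}
\maketitle

\section{Introduction}
This note concerns the connectivity criterion for random graphs sampled from a graphon. Its prototype goes back to the work of Gilbert~\cite{Gil} and of Erd\H{o}s and R\'enyi~\cite{ER}. The binomial random graph becomes connected at edge probability $(1+o(1))\frac{\ln n}{n}$, which is also where its isolated vertices disappear. The textbook proof takes a union bound over all vertex sets that might be cut off from the rest. We shall see that for graphons it is enough to look at single vertices and at pairs.

Let $(\Omega,\mu)$ be a probability space and let $W:\Omega^2\to[0,1]$ be a \emph{graphon}, that is, a symmetric measurable function. In the random graph $\RG(n,W)$ of Lov\'asz and Szegedy~\cite{LS}, the vertices $1,\ldots,n$ receive independent \emph{types} $x_1,\ldots,x_n$ with law $\mu$. Given the types, the pairs $ij$ become edges independently, with probabilities $W(x_i,x_j)$. Connectivity in this model was studied by Janson~\cite{Jan} and, in a sparse variant, by Devroye and Fraiman~\cite{DF}. Hladk\'y and Viswanathan~\cite{HV} determined when $\RG(n,W)$ is asymptotically almost surely (a.a.s.) connected.

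\subsection{Our results}
The two theorems below are due to Hladk\'y and Viswanathan. Our contribution is their proofs. For $x\in\Omega$ and $\alpha\ge0$, put
\[
\deg_W(x):=\int_\Omega W(x,y)\dd\mu(y),\qquad
S_W(\alpha):=\{x:\deg_W(x)\le\alpha\},\qquad
g_W(\alpha):=\mu(S_W(\alpha)).
\]
We write $\delta$ for the minimum degree and $\kappa$ for the vertex connectivity of a graph.

\begin{theorem}[{\cite[Theorem~3]{HV}}]\label{thm:mindeg}
The following hold for every graphon $W$, with all limits of $g_W(\alpha)/\alpha$ taken as $\alpha\searrow0$.
\begin{enumerate}[label=(\alph*)]
\item\label{a} If $g_W(\alpha)/\alpha\to\infty$, then $\RG(n,W)$ a.a.s.\ has an isolated vertex.
\item\label{b} If $g_W(\alpha)/\alpha\to0$, then $\delta(\RG(n,W))$ tends to infinity in probability.
\item\label{c} If $\liminf g_W(\alpha)/\alpha>0$, then $\liminf_n\Pr[\delta(\RG(n,W))=0]>0$.
\item\label{d} If $\limsup g_W(\alpha)/\alpha<\infty$, then $\liminf_n\Pr[\delta(\RG(n,W))>\ell]>0$ for each $\ell\in\NN$.
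\end{enumerate}
\end{theorem}

The graphon $W$ is \emph{connected} if every set $X\subseteq\Omega$ with $\int_{X\times(\Omega\setminus X)}W=0$ has measure $0$ or $1$. The main theorem combines \cite[Theorem~4]{HV} with its converse.

\begin{theorem}\label{thm:conn}
For every graphon $W$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item\label{i} $W$ is connected and $\lim_{\alpha\searrow0}g_W(\alpha)/\alpha=0$.
\item\label{ii} For each $K\in\NN$, the graph $\RG(n,W)$ is a.a.s.\ $K$-connected.
\item\label{iii} The graph $\RG(n,W)$ is a.a.s.\ connected.
\end{enumerate}
\end{theorem}

The substantial implication is \ref{i}$\Rightarrow$\ref{ii}, and the idea behind our proof is as follows. Take a point $x$ of small degree $\alpha$. The points of degree at most $\alpha$ have measure $o(\alpha)$, so almost all of the degree of $x$ goes to points of \emph{larger} degree. As a result, a.a.s.\ one can climb from every vertex to a vertex whose type has degree above a fixed constant. Two vertices of the latter kind are linked through a bounded set of other vertices with probability bounded away from zero, and there are linearly many disjoint sets to try.

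Theorem~\ref{thm:mindeg} is proved in Section~\ref{sec:mindeg} and Theorem~\ref{thm:conn} in Section~\ref{sec:conn}. The proof of \ref{i}$\Rightarrow$\ref{ii} does not depend on Section~\ref{sec:mindeg}. Section~\ref{sec:concl} contains two by-products.

\subsection{Comparison with \cite{HV}, \cite{GKP} and \cite{GHP}}
The original proof of \ref{i}$\Rightarrow$\ref{ii} has three parts. Cuts with two large sides are excluded by Janson's theorem on graphs close to a connected graphon in cut distance, together with the Second Sampling Lemma. The other cuts are excluded by a union bound over vertex sets and over the dyadic degree classes of their elements. Finally, a subsampling argument passes from $K=1$ to general $K$. We need none of these steps, and we quote no result about graphons or random graphs.

Gacit\'ua Fuentes, Kiwi and Pavez-Sign\'e~\cite{GKP} recently gave shorter proofs of the minimum degree and connectivity results of~\cite{HV}, within a framework of Laplace transforms and vague convergence developed for hitting times. Our Fact~\ref{fact:laplace} is an elementary instance of their viewpoint, and they too obtain Theorem~\ref{thm:mindeg}\ref{b} from a first moment. In their work on Hamiltonicity, Garbe, Hladk\'y and Piga~\cite{GHP} cover the low-degree vertices by paths with high-degree ends, which is close in spirit to Lemma~\ref{lem:light}. Only the opening sections of \cite{GKP} and \cite{GHP} were available to us. We therefore rely on the authors' descriptions of their arguments and cannot offer a line-by-line comparison.

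Several ingredients are older. Weight-increasing paths to a heavy core are a standard tool for scale-free random graphs, see for example~\cite{BKL}. The first half of the proof of Lemma~\ref{lem:heavy} is a form of Janson's result that a connected graphon yields a connected infinite random graph~\cite[Theorem~1.19(i)]{Jan}. We include the usual reachability argument for irreducible kernels (cf.~\cite{BJR}). The set in Lemma~\ref{lem:Z} is, up to constants, the one constructed in~\cite{HV}. We bound its measure by the folklore perimeter argument from bootstrap percolation, which replaces the theory of sprouts used there.

\subsection{Notation and two estimates}
From now on $G\sim\RG(n,W)$, $d:=\deg_W$ and $g:=g_W$. All subsets of $\Omega$ are measurable, and $\deg_W(x,A):=\int_AW(x,y)\dd\mu(y)$. Given $x_i=x$, the number of neighbours of $i$ with type in $A$ has law $\Bin(n-1,\deg_W(x,A))$.

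If $Y\sim\Bin(N,p)$, then Markov's inequality gives
\begin{equation}\label{eq:bin}
\Pr[Y<K]\le2^K\,\Exp[2^{-Y}]=2^K(1-p/2)^N\le2^Ke^{-Np/2}.
\end{equation}

\begin{fact}\label{fact:laplace}
If $\limsup_{\alpha\searrow0}g(\alpha)/\alpha<\infty$, then $C:=\sup_{\alpha>0}g(\alpha)/\alpha$ is finite and $\int e^{-sd(x)}\dd\mu(x)\le C/s$ for all $s>0$. If $g(\alpha)=o(\alpha)$, then this integral is $o(1/s)$ as $s\to\infty$.
\end{fact}
\begin{proof}
Since $g\le1$, we have $C<\infty$. Writing $e^{-sd(x)}=\int_{sd(x)}^\infty e^{-t}\dd t$ and using Fubini's theorem,
\[
s\int_\Omega e^{-sd(x)}\dd\mu(x)=\int_0^\infty s\,g(t/s)\,e^{-t}\dd t .
\]
The integrand on the right is at most $Cte^{-t}$, whose integral is $C$. If $g(\alpha)=o(\alpha)$, the integrand also tends to $0$ pointwise, and dominated convergence applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:mindeg}}\label{sec:mindeg}
\subsection{Proof of Theorem~\ref{thm:mindeg}\ref{a} and \ref{c}}
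One inequality gives both parts. It will also give the necessity of the tail condition in Theorem~\ref{thm:conn}.

\begin{lemma}\label{lem:iso}
For every graphon and every fixed $c>0$ we have $\Pr[\delta(G)=0]\ge e^{-c}\big(1-e^{-ng(c/n)}\big)-o(1)$.
\end{lemma}
\begin{proof}
Let $n>c$, and put $\alpha:=c/n$, $a:=1-\alpha$ and $b:=\max\{0,1-\alpha-g(\alpha)\}$. Let $\cE_i$ be the event that $i$ is isolated and is the first vertex with type in $S_W(\alpha)$. Condition on $x_i=x\in S_W(\alpha)$. Each $j>i$ is a non-neighbour of $i$ with probability at least $a$. Each $j<i$ is a non-neighbour of $i$ with type outside $S_W(\alpha)$ with probability at least $b$. These events are independent. As the $\cE_i$ are disjoint and $g(\alpha)\ge a-b$,
\[
\Pr[\delta(G)=0]\ge\sum_{i=1}^n g(\alpha)\,b^{i-1}a^{n-i}\ge a^n-b^n\ge\Big(1-\frac cn\Big)^n-e^{-c-ng(c/n)}.\qedhere
\]
\end{proof}

In case~\ref{a} we have $ng(c/n)\to\infty$, so $\liminf_n\Pr[\delta(G)=0]\ge e^{-c}$ for every $c>0$. Now let $c\searrow0$. In case~\ref{c} we have $\liminf_n ng(1/n)>0$, and we take $c=1$.

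\subsection{Proof of Theorem~\ref{thm:mindeg}\ref{b}}
By~\eqref{eq:bin} and Fact~\ref{fact:laplace}, for each fixed $K$ the expected number of vertices with fewer than $K$ neighbours is at most $2^Kn\int e^{-(n-1)d(x)/2}\dd\mu(x)=o(1)$.

\subsection{Proof of Theorem~\ref{thm:mindeg}\ref{d}}
As in~\cite{HV}, we condition on all types avoiding a small set. This set contains the points of small degree, and the points outside it keep a fixed share of their degree.

\begin{lemma}\label{lem:Z}
For every $\alpha>0$ there is a set $Z\supseteq S_W(\alpha)$ with $\mu(Z)\le4g(\alpha)$ such that $\deg_W(x,\Omega\setminus Z)\ge d(x)/3$ for all $x\notin Z$.
\end{lemma}
\begin{proof}
Start with $Z_0:=S_W(\alpha)$. Let $D_t:=\{x\notin Z_t:\deg_W(x,Z_t)>\frac23d(x)\}$ and $Z_{t+1}:=Z_t\cup D_t$, and put $Z:=\bigcup_tZ_t$. If $x\notin Z$, then $\deg_W(x,Z)=\lim_t\deg_W(x,Z_t)\le\frac23d(x)$, as required. The perimeters $P_t:=\int_{Z_t\times(\Omega\setminus Z_t)}W$ satisfy
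\[
P_t-P_{t+1}=\int_{D_t}\big(\deg_W(x,Z_t)-\deg_W(x,\Omega\setminus Z_{t+1})\big)\dd\mu(x)\ge\int_{D_t}\frac{d(x)}3\dd\mu(x)\ge\frac\alpha3\,\mu(D_t).
\]
Summing over $t$ gives $\frac\alpha3\mu(Z\setminus Z_0)\le P_0\le\alpha g(\alpha)$.
\end{proof}

Take $C$ from Fact~\ref{fact:laplace}, and fix $c>0$ with $2^{\ell+2}\cdot24C\,e^{-c/24}\le\frac12$. Apply Lemma~\ref{lem:Z} with $\alpha=c/n$, where $n\ge2$ is so large that $\mu(Z)\le4Cc/n\le\frac12$. Let $\cE$ be the event that no type lies in $Z$. Given $\cE$, the types are independent with law $\mu(\,\cdot\mid\Omega\setminus Z)\le2\mu$. A vertex of type $x$ then has degree $\Bin(n-1,p)$ with $p\ge d(x)/3$. We use~\eqref{eq:bin}, then the bound $d>c/n$ on $\Omega\setminus Z$, and then Fact~\ref{fact:laplace}:
\[
\Pr[\delta(G)\le\ell\mid\cE]\le2^{\ell+2}n\int_{\Omega\setminus Z}e^{-nd(x)/12}\dd\mu(x)\le2^{\ell+2}e^{-c/24}\,n\int_\Omega e^{-nd(x)/24}\dd\mu(x)\le\frac12 .
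\]
Hence $\Pr[\delta(G)>\ell]\ge\frac12\Pr[\cE]\ge\frac12(1-4Cc/n)^n\to\frac12e^{-4Cc}>0$.

\section{Proof of Theorem~\ref{thm:conn}}\label{sec:conn}
\subsection{Proof of \ref{i}$\Rightarrow$\ref{ii}}\label{ssec:suff}
Fix $K\in\NN$, and fix $\beta>0$ such that $g(\alpha)\le\alpha/2$ for all $\alpha\in[0,\beta]$. In particular, $d>0$ almost everywhere. Call a vertex $i$ \emph{light} if $d(x_i)\le\beta$, and \emph{heavy} otherwise. A neighbour $j$ of $i$ is an \emph{upward neighbour} of $i$ if $d(x_j)>d(x_i)$.

\begin{lemma}\label{lem:light}
A.a.s.\ every light vertex has at least $K$ upward neighbours.
\end{lemma}
\begin{proof}
Given $x_i=x$ with $d(x)\le\beta$, the number of upward neighbours of $i$ has law $\Bin(n-1,p)$, where, since $W\le1$,
\begin{equation}\label{eq:up}
p=\deg_W\big(x,\Omega\setminus S_W(d(x))\big)\ge d(x)-g(d(x))\ge d(x)/2 .
\end{equation}
By~\eqref{eq:bin} and Fact~\ref{fact:laplace}, the expected number of light vertices with fewer than $K$ upward neighbours is at most $2^Kn\int e^{-(n-1)d(x)/4}\dd\mu(x)=o(1)$.
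\end{proof}

\begin{lemma}\label{lem:heavy}
A.a.s.\ every two heavy vertices are joined by $K$ internally disjoint paths.
\end{lemma}
\begin{proof}
For $m\ge2$, let $q_m(u,v)$ be the probability that $1$ and $2$ are joined by a path in $\RG(m,W)$, given $x_1=u$ and $x_2=v$. Then $W=q_2\le q_3\le\cdots$. Considering only paths whose last edge goes from $3$ to $2$, we get
\[
q_{m+1}(u,v)\ge\int_\Omega q_m(u,z)W(z,v)\dd\mu(z).
\]
Let $X_u:=\{v:q_m(u,v)>0\text{ for some }m\}$. If $v\notin X_u$, the last display shows that $W(z,v)=0$ for almost every $z\in X_u$. Since $W$ is connected, $\mu(X_u)\in\{0,1\}$. But $\mu(X_u)\ge d(u)$, so $\mu(X_u)=1$ for almost every $u$. Therefore the sets $F_m:=\{(u,v):q_m(u,v)<1/m\}$ decrease to a null set. Fix $m$ with $\mu^2(F_m)\le\beta^2/2$.

Now take vertices $i\ne j$ of $G$, and condition on $x_i=x$ and $x_j=y$ with $d(x),d(y)>\beta$. From the other vertices form $N:=\lfloor(n-2)/m\rfloor$ disjoint blocks of size $m$, and mark two vertices $a,b$ in each block. A block is \emph{good} if $ia$ and $bj$ are edges and $a$ is joined to $b$ by a path inside the block. The blocks are good independently, each with probability
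\[
\int_{\Omega^2}W(x,u)\,q_m(u,v)\,W(v,y)\dd\mu^2(u,v)\ge\frac{d(x)d(y)-\mu^2(F_m)}{m}\ge\frac{\beta^2}{2m}.
\]
By~\eqref{eq:bin}, fewer than $K$ blocks are good with probability at most $2^Ke^{-N\beta^2/(4m)}=o(n^{-2})$. Distinct good blocks give internally disjoint $i$--$j$ paths, and a union bound over $i,j$ finishes the proof.
\end{proof}

Suppose that $n>K$ and that $G$ has the properties in both lemmas. Delete any set $T$ of fewer than $K$ vertices. In each component of $G-T$, pick a vertex $i$ maximizing $d(x_i)$. All upward neighbours of $i$ lie in $T$, so $i$ is heavy by Lemma~\ref{lem:light}. By Lemma~\ref{lem:heavy}, any two heavy vertices outside $T$ are joined by a path that avoids $T$. Hence $G-T$ has only one component, and $G$ is $K$-connected.\qed

\subsection{Proof of \ref{ii}$\Rightarrow$\ref{iii}$\Rightarrow$\ref{i}}
The first implication is trivial, so assume~\ref{iii}. Suppose that $0<\mu(X)<1$ and $\int_{X\times(\Omega\setminus X)}W=0$. Then a.a.s.\ both $X$ and $\Omega\setminus X$ contain types, and almost surely no edge joins the two classes of vertices. This contradicts~\ref{iii}, so $W$ is connected. Moreover, $\Pr[\delta(G)=0]\to0$, so Lemma~\ref{lem:iso} with $c=1$ gives $ng(1/n)\to0$. For $\frac1{n+1}<\alpha\le\frac1n$ we have $g(\alpha)/\alpha\le(n+1)g(1/n)$, and thus $g(\alpha)=o(\alpha)$.\qed

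\section{Concluding remarks}\label{sec:concl}
\subsection{Connectivity versus minimum degree}
An example in \cite[Section~4.2]{HV} shows that $\kappa(G)$ and $\delta(G)$ can differ by a constant factor when both are linear in $n$. The range between constant and linear is left open there. Under condition~\ref{i}, our proof covers this range too.

\begin{proposition}
If $W$ satisfies Theorem~\ref{thm:conn}\ref{i} and $\operatorname{ess\,inf}d=0$, then $\kappa(G)/\delta(G)\to1$ in probability.
\end{proposition}
\begin{proof}
Fix $\eps\in(0,\frac12)$, and in Section~\ref{ssec:suff} choose $\beta$ so that $g(\alpha)\le\eps\alpha$ on $[0,\beta]$. Then~\eqref{eq:up} improves to $p\ge(1-\eps)d(x)$. In place of~\eqref{eq:bin} we use Chernoff's bound $\Pr[|Y-\Exp Y|\ge\eps\,\Exp Y]\le2e^{-\eps^2\Exp Y/3}$ for binomial $Y$ (see \cite[Corollary~2.3]{JLR}). Together with Fact~\ref{fact:laplace}, it shows that a.a.s.\ every vertex $i$ has at most $(1+\eps)(n-1)d(x_i)$ neighbours, and every light vertex $i$ has at least $(1-\eps)^2(n-1)d(x_i)$ upward neighbours. Applied to the good blocks, it shows that a.a.s.\ every two heavy vertices are joined by at least $\gamma n$ internally disjoint paths, for a constant $\gamma>0$.

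The quantity $D:=\min_id(x_i)$ is almost surely positive, and a.a.s.\ $D<\gamma$. The last paragraph of Section~\ref{ssec:suff} is deterministic, so we may apply it with $K=\lceil(1-\eps)^2(n-1)D\rceil$. Thus a.a.s.
\[
(1-\eps)^2(n-1)D\le\kappa(G)\le\delta(G)\le(1+\eps)(n-1)D.\qedhere
\]
\end{proof}

\subsection{The regime $g_W(\alpha)=\Theta(\alpha)$}
Here a vertex of small degree may have neighbours but no upward ones, and this can disconnect the graph. In fact, the conjecture in \cite[Section~4.2]{HV} that $\Pr[\delta(G)\ge K,\ \kappa(G)<K]\to0$ for every connected graphon fails already for $K=1$.

Let $W$ be the indicator of $\{x/2\le y\le2x\}$ on $[0,1]^2$, which is the graphon $U_2$ of~\cite{HV}. It equals $1$ on each square $[t,2t]^2$ with $t\le\frac12$. These squares overlap, so $W$ is connected. With probability $\binom n2n^{-2}(1-\frac4n)^{n-2}\to\frac12e^{-4}$, exactly two types lie in $[0,\frac4n]$ and both of them lie in $(\frac1n,\frac2n)$. The two corresponding vertices then form a component consisting of one edge.

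Given this event, the other $n-2$ types are independent and uniform on $(\frac4n,1]$. For $n\ge8$, such a vertex of type $x$ is adjacent to each of the other $n-3$ independently with probability at least $x/2$. The conditional expected number of isolated vertices is therefore at most
\[
\frac{n-2}{1-4/n}\int_{4/n}^\infty e^{-(n-3)x/2}\dd x\;\longrightarrow\;2e^{-2}<1 .
\]
Hence $\liminf_n\Pr[\delta(G)\ge1,\ \kappa(G)=0]\ge\frac12e^{-4}(1-2e^{-2})>0$.

\end{document}
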